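\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Supercritical exponents]{Supercritical exponents for the Pucci operators in symmetric and in star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $\M^\pm(D^2u)+u^p=0$ with zero boundary values, where $\M^\pm$ are the Pucci operators. There is no Pohozaev identity for this problem, and non-existence has been known only in the ball. We prove that, whenever the ball has no solution for large $p$, the same is true in every smooth domain which is symmetric and convex in the coordinate directions, above a threshold independent of the domain. We also show that in star-shaped domains of high dimension solutions exist far beyond the critical exponent $p^*$ of the ball. For the maximal operator, $p-1$ can be an arbitrarily large multiple of $p^*-1$.
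\end{abstract}
\maketitle

\section{Introduction}

One of the basic facts about superlinear elliptic equations is that a large exponent may prevent the existence of solutions. By the theorem of Pohozaev \cite{P}, the Dirichlet problem for $\Delta u+u^p=0$ has no positive solution in a star-shaped domain when $p\ge (N+2)/(N-2)$. We are interested in what remains of this fact for the problem
\begin{eqnarray}
\M^\pm(D^2u)+u^p&=&0,\quad u>0\quad\mbox{in}\quad\Omega,\label{E1}\\
u&=&0\quad\mbox{on}\quad\partial\Omega,\label{E2}
\end{eqnarray}
where $p>1$ and $\Omega$ is a bounded smooth domain of $\R^N$, $N\ge2$. Here $0<\lambda<\Lambda$ are fixed, and $\M^+(X)$, $\M^-(X)$ are the maximum and the minimum of $\tr(aX)$ over the symmetric matrices with $\lambda I\le a\le\Lambda I$. Solutions are understood in $C^2(\bar\Omega)$, a class which contains all continuous viscosity solutions \cite{CC,S}.

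The known results are expressed through the numbers
$$
\tilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad \tilde N_-=\frac\Lambda\lambda(N-1)+1.
$$
Using the Liouville theorem of Cutr\`\i\ and Leoni \cite{CL}, Quaas and Sirakov \cite{QS1} found a solution in every domain for $p\le\tilde N_\pm/(\tilde N_\pm-2)$, and for all $p>1$ if $\tilde N_\pm\le2$. In the ball all solutions are radial \cite{DLS}, and the picture is complete. For $N\ge3$ and $\tilde N_\pm>2$, Felmer and Quaas \cite{FQ} proved that a solution exists if and only if $p<p^*_\pm$, where the critical exponents satisfy
\begin{equation}\label{FQ}
\frac{\tilde N_-+2}{\tilde N_--2}<p^*_-<\frac{N+2}{N-2}<p^*_+<\frac{\tilde N_++2}{\tilde N_+-2}.
\end{equation}
Existence in small perturbations of the ball was studied by Esteban, Felmer and Quaas \cite{EFQ1}, and Galise, Leoni and Pacella \cite{GLP} solved the problem in annuli for every $p>1$.

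Away from radial symmetry the determination of critical exponents is an open problem, see the discussion by Maia, Nornberg and Pacella \cite{MNP}. Its non-existence side is the least understood, since Pohozaev's argument rests on integration by parts. We know of no published result excluding solutions of \eqref{E1}--\eqref{E2}, for any exponent, in a bounded domain other than a ball.

In this article we show that the obstruction is present in a large class of non-radial domains. We consider the hypothesis
\begin{itemize}
\item[(S)] If $x\in\Omega$ and $|y_i|\le|x_i|$ for $i=1,\dots,N$, then $y\in\Omega$.
\end{itemize}
It holds for ellipsoids and, more generally, for every convex domain which is symmetric with respect to the coordinate hyperplanes. Our main theorem is the following.

\begin{teo}\label{main1}
Assume that $\tilde N_\pm>2$. There is $p_0$, depending only on $N$, $\lambda$ and $\Lambda$, such that \eqref{E1}--\eqref{E2} has no solution if $p\ge p_0$ and $\Omega$ satisfies {\rm(S)}.
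\end{teo}

The assumption always holds for $\M^-$, and by \cite{QS1} it is necessary for $\M^+$. Thus a domain satisfying (S) admits solutions for arbitrarily large $p$ if and only if the ball does.

Our second theorem concerns star-shaped domains, and it measures how far from the radial exponents any obstruction must lie. We call $\Omega$ strictly star-shaped if $x\cdot n>0$ on $\partial\Omega$, with $n$ the outer normal.

\begin{teo}\label{main2}
Let $A>0$ be arbitrary in the case of $\M^+$, and let $0<A<8\lambda/(\lambda+\Lambda)$ in the case of $\M^-$. For every sufficiently large $N$ there is a bounded, smooth, strictly star-shaped domain $\Omega\subset\R^N$ in which \eqref{E1}--\eqref{E2} has a solution for all $p\in(1,1+A/N]$.
\end{teo}

\begin{corollary}\label{cor}
Let $\bar p_\pm\in(1,\infty]$ be the supremum of the exponents for which \eqref{E1}--\eqref{E2} has a solution in some strictly star-shaped domain of $\R^N$. Then
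$$
\lim_{N\to\infty}\frac{\bar p_+-1}{p^*_+-1}=\infty,\qquad
\liminf_{N\to\infty}\frac{\bar p_--1}{p^*_--1}\ge\frac{2\Lambda}{\lambda+\Lambda}>1 .
$$
\end{corollary}

For the Laplacian both quotients equal one. For $\M^+$ not even the largest exponent in \eqref{FQ} is an obstruction. We do not determine the optimal $p_0$ in Theorem \ref{main1}, nor whether $\bar p_\pm$ is finite, and Theorem \ref{main2} says nothing about low dimensions.

Both proofs rely on the maximum principle. For Theorem \ref{main1} we compare the derivatives $-\partial_iu$ with weighted multiples of $u^p$. Auxiliary functions of this kind were introduced by Friedman and McLeod \cite{FM} for the semilinear heat equation. We treat all the directions at once, with a weight which forces the contact to occur away from the coordinate hyperplanes. There the linearized equation makes $|x|^2u^{p-1}$ small, and the weight serves as a barrier for $u$.

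For Theorem \ref{main2} we use blow-up and degree theory, in the tradition of \cite{GS,FLN,QS1}. The domains are close to thin cones of revolution. As $N\to\infty$ the equation turns into an eigenvalue problem in a three dimensional cylinder, and the range of exponents is governed by the way a principal eigenvalue depends on the rate of decay along the axis. For $\M^+$ we study this dependence by means of the radial eigenfunctions of \cite{EFQ2}.

The article has five more sections. Section \ref{prel} contains the tools for Theorem \ref{main1}, which is proved in Section \ref{non}. In Section \ref{cone} we reduce Theorem \ref{main2} to the construction of barriers in a cylinder. These are built in Section \ref{max} for $\M^+$ and in Section \ref{min} for $\M^-$.

\section{The symmetric case: preliminaries}\label{prel}

From now on $\M$ denotes one of the operators $\M^\pm$, and $\tilde N$ the corresponding number. In this section and the next one we suppose that $\tilde N>2$, that $\Omega$ satisfies (S) and that $u$ solves \eqref{E1}--\eqref{E2}. The positive constants $c$, $C$ and the meaning of ``$p$ large'' depend only on $N$, $\lambda$, $\Lambda$. We write $u_i=\partial_iu$. By the method of moving planes \cite{BN,DLS}, $u$ is even in each variable and
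\begin{equation}\label{mono}
u_i<0\quad\mbox{in}\quad\Omega_i=\Omega\cap\{x_i>0\}.
\end{equation}

Although $\M$ is not differentiable, the equation can be differentiated in the following sense.

\begin{lemma}\label{diff}
If $\varphi\in C^2$ touches $-u_i$ from below at $x_0\in\Omega$, then there is $L=\tr(aD^2\cdot)$, with $\lambda I\le a\le\Lambda I$, such that
$$
Lu=-u^p\quad\mbox{and}\quad L\varphi+pu^{p-1}\varphi\le0\quad\mbox{at }x_0 .
$$
\end{lemma}
\noindent{\bf Proof.}
Subtracting $|x-x_0|^4$ from $\varphi$, we may suppose that the contact is strict. For small $t>0$ the function $(u(x)-u(x+te_i))/t-\varphi(x)$ then has a local minimum at a point $x_t$, with $x_t\to x_0$. Choose $a_t$ attaining $\M(D^2u)$ at $x_t+te_i$ if $\M=\M^+$, and at $x_t$ if $\M=\M^-$. In both cases
$$
\tr(a_tD^2\varphi(x_t))\le\frac{\M(D^2u(x_t))-\M(D^2u(x_t+te_i))}{t}=\frac{u^p(x_t+te_i)-u^p(x_t)}{t}.
$$
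Any limit point $a$ of $a_t$ has the required properties. $\Box$

\begin{corollary}\label{small}
For all $y\in\Omega$ we have $p\,u^{p-1}(y)\min_iy_i^2\le C$.
\end{corollary}
\noindent{\bf Proof.}
We may suppose that $\rho=\frac14\min_iy_i>0$. On the closure of $B_\rho(y/2)$ we have $u\ge u(y)$ and $u_1<0$, by (S) and \eqref{mono}. In this ball $\varphi=(\rho^2-|x-y/2|^2)^2$ satisfies
$$
\M^-(D^2\varphi)\ge8\lambda|x-y/2|^2-4N\Lambda\sqrt\varphi\ge-C\rho^{-2}\varphi .
$$
A positive multiple of $\varphi$ touches $-u_1$ from below inside the ball, and Lemma \ref{diff} gives the estimate. $\Box$

\medskip
We now construct the weight. It is a strict supersolution for $\M$ which, near the coordinate hyperplanes, is a supersolution for all the operators $L$.

\begin{lemma}\label{weight}
There are $\beta>0$, $\delta\in(0,1/2)$ and a smooth function $\Phi=e^{-h}$ on $\R^N\setminus\{0\}$, even in each variable and homogeneous of degree $-\beta$, such that for $|x|=1$
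\begin{itemize}
\item[i)] $\M(D^2\Phi)\le-c\,\Phi$;
\item[ii)] $\M^+(D^2\Phi)\le-\Phi$ if $\min_j|x_j|\le\delta$;
\item[iii)] $h_i:=\partial_ih\ge\beta x_i/2$ if $x_i\ge0$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof.}
Let $\beta=(\tilde N-2)/2$, so that $\M(D^2|x|^{-\beta})<0$. Put $\ell(s)=\sqrt{\delta^2+s^2}$ and
$$
h=\beta\log|x|+\ve\sum_j\ell(x_j/|x|).
$$
Since $|\ell'|\le1$, for $|x|=1$ we have
$$
\frac{D^2\Phi}{\Phi}=D^2|x|^{-\beta}-\ve\sum_j\ell''(x_j)\,(e_j-x_jx)\otimes(e_j-x_jx)+O(\ve),
$$
uniformly in $\delta$. Moreover $h_i\ge(\beta-N\ve)x_i$ for $x_i\ge0$. As $\ell''>0$, we get i) and iii) for a small $\ve$ independent of $\delta$. If $|x_j|\le\delta$, then $\ell''(x_j)\ge1/(3\delta)$ and $|e_j-x_jx|^2\ge3/4$. Hence ii) holds when $\delta$ is small. $\Box$

\section{Non-existence of solutions in symmetric domains}\label{non}

Here we prove Theorem \ref{main1}. We set
$$
k=\frac{8\Lambda}{\lambda},\qquad g=(g_1,\dots,g_N)=-\frac{Du}{u},\qquad J_i=|x_i|^k\,\Phi^{-p}u^p ,
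$$
with $J_i(0)=0$. We first locate the points where a multiple of $J_i$ can touch $-u_i$.

\begin{lemma}\label{locate}
Let $p$ be large and let $x\in\Omega_i$ have nonnegative coordinates, the largest one being $x_j$. Assume that at $x$, for some $L=\tr(aD^2\cdot)$ with $\lambda I\le a\le\Lambda I$,
\begin{equation}\label{contact}
Lu=-u^p,\qquad LJ_i+pu^{p-1}J_i\le0,\qquad g_i\le(x_i/x_j)^kg_j .
\end{equation}
Then
\begin{equation}\label{where}
\min_lx_l>\delta|x|\qquad\mbox{and}\qquad|x|\,|g-Dh|\le Cp^{-1/2}.
\end{equation}
\end{lemma}
\noindent{\bf Proof.}
By the scaling $u\mapsto R^{2/(p-1)}u(R\,\cdot)$ we may suppose that $|x|=1$. We write $a(\cdot,\cdot)$ for the bilinear form of $a$, and
$$
q=D\log J_i=\frac{k}{x_i}e_i-y,\qquad y=p\,(g-Dh).
$$
From $L\log u=-u^{p-1}-a(g,g)$ and $Lh-a(Dh,Dh)=-L\Phi/\Phi$ we obtain
\begin{align*}
0\ge\frac{LJ_i}{J_i}+pu^{p-1}&=-\frac{ka_{ii}}{x_i^2}+pLh-p\,a(g,g)+a(q,q)\\
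&=-\frac{ka_{ii}}{x_i^2}-p\frac{L\Phi}{\Phi}+a(q,q)-2a(Dh,y)-\frac{a(y,y)}{p}.
\end{align*}
Since $|y|\le|q|+k/x_i$, for large $p$ each of the last two terms is at most $\frac\lambda4|q|^2+\frac12k\Lambda x_i^{-2}+C$ in absolute value. Therefore
\begin{equation}\label{key}
\frac\lambda2|q|^2-p\frac{L\Phi}{\Phi}\le\frac{2k\Lambda}{x_i^2}+C .
\end{equation}

Suppose that $\min_lx_l\le\delta$. Then \eqref{key} and Lemma \ref{weight} ii) give, for large $p$,
\begin{equation}\label{key2}
\frac\lambda2|q|^2+\frac p2\le\frac{2k\Lambda}{x_i^2}.
\end{equation}
In particular $x_i\le Cp^{-1/2}$, while $x_j\ge N^{-1/2}$. Thus $j\ne i$ and $\tau=(x_i/x_j)^k\le Cx_i^2$, so that $h_i-\tau h_j\ge0$ by Lemma \ref{weight} iii). The last inequality in \eqref{contact} now yields
$$
q_i-\tau q_j=\frac k{x_i}+p(h_i-\tau h_j)-p(g_i-\tau g_j)\ge\frac k{x_i}.
$$
As $\tau\le1$, it follows that $\frac\lambda2|q|^2\ge\lambda k^2/(4x_i^2)=2k\Lambda/x_i^2$, which contradicts \eqref{key2}.

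Hence $\min_lx_l>\delta$. Then \eqref{key} gives $|q|^2\le Cp$, and so $|y|\le C\sqrt p$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main1}.}
Suppose that $u$ is a solution, with $p$ large. By \eqref{mono} there is a largest $\gamma_*\in[0,\infty)$ such that
\begin{equation}\label{sweep}
\gamma_*J_l+u_l\le0\quad\mbox{in }\Omega_l,\qquad l=1,\dots,N .
\end{equation}
We claim that equality holds at some interior point. To see this, let
$$
\eta=K-|x|^2-\sum_l\sqrt{s^2+x_l^2},
$$
where $K$ is such that $\eta\ge1$ on $\bar\Omega$ for all $s\in(0,1)$. For $s$ small enough, depending on $u$, we have
\begin{equation}\label{eta}
\M^+(D^2\eta)+pu^{p-1}\eta<0
\end{equation}
on $\partial\Omega$ and on the coordinate hyperplanes, hence also near these sets.

For $\gamma>\gamma_*$, the largest of the maxima of $(\gamma J_l+u_l)/\eta$ over $\bar\Omega_l$ is a number $m>0$. It is attained for some index $i$ at a point $x^\gamma$, which we may take with nonnegative coordinates. This point is in $\Omega_i$, because $\gamma J_i+u_i\le0$ on $\partial\Omega_i$. If $x_j$ is its largest coordinate and $\tau=(x_i/x_j)^k\le1$, then at $x^\gamma$
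\begin{equation}\label{order}
-\tau u_j\ge\tau(\gamma J_j-m\eta)\ge\gamma J_i-m\eta=-u_i ,
\end{equation}
which is the last condition in \eqref{contact}. Along a sequence $\gamma\downarrow\gamma_*$ the index $i$ is constant and $x^\gamma\to x^*\in\bar\Omega_i$.

If $x^*\in\partial\Omega_i$, then \eqref{eta} eventually holds at $x^\gamma$. Lemma \ref{diff}, applied to $\gamma J_i-m\eta$, gives the other two conditions in \eqref{contact}, so \eqref{where} holds at $x^\gamma$. Its first part shows that $x^*=0$ or $x^*\in\partial\Omega$. Its second part, together with $x\cdot Dh=\beta$, shows that $\beta/2\le|x||g|\le C$ at $x^\gamma$. However, $|x||g|$ tends to zero at the origin and, by Hopf's lemma, to infinity at $\partial\Omega$. We conclude that $x^*\in\Omega_i$ and $\gamma_*J_i+u_i=0$ at $x^*$, as claimed. In particular $\gamma_*>0$.

Now Lemma \ref{diff} applies to $\gamma_*J_i$ at $x^*$, and \eqref{order} holds there with $\gamma=\gamma_*$, $m=0$. So \eqref{where} holds at $x^*$, and Lemma \ref{weight} iii) gives $|x|g_i\ge\beta\delta/4$ at this point. Since there $g_i=\gamma_*x_i^k\Phi^{-p}u^{p-1}$, we find
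\begin{equation}\label{low}
\gamma_*(u/\Phi)^{p-1}\ge c\,\Phi\,|x|^{-k-1}\quad\mbox{at }x^* .
\end{equation}
On the other hand, \eqref{sweep} and the symmetry of $u$ imply
$$
x\cdot D(u^{1-p})\ge(p-1)\gamma_*\Phi^{-p}\sum_l|x_l|^{k+1}.
$$
The right hand side is homogeneous of degree $k+1+p\beta\le C(p-1)$. Integrating along rays from the origin, we get
\begin{equation}\label{up}
\gamma_*(u/\Phi)^{p-1}\le C\,\Phi\,|x|^{-k-1}\quad\mbox{in }\Omega\setminus\{0\}.
\end{equation}

By scaling we may suppose that $|x^*|=1$. Let $B=B_{\delta/2}(x^*)$. From \eqref{low} and \eqref{up},
$$
u/\Phi\le C^{1/(p-1)}\,(u/\Phi)(x^*)\quad\mbox{in }\bar B\cap\Omega .
$$
By Lemma \ref{weight} i) there is $\ve_1>0$, depending only on $N,\lambda,\Lambda$, such that $\tilde\Phi=\Phi+\ve_1|x-x^*|^2$ satisfies $\M(D^2\tilde\Phi)\le-c\tilde\Phi$ in $B$. For large $p$ the quotient $u/\tilde\Phi$ is smaller on $\partial(B\cap\Omega)$ than at $x^*$. It therefore has a maximum at some $y\in B\cap\Omega$, where the equation gives $u^{p-1}(y)\ge c$. But $\min_ly_l\ge\delta/2$, so $u^{p-1}(y)\le C/p$ by Corollary \ref{small}. This is a contradiction for large $p$. $\Box$

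\section{An existence theory for domains close to a thin cone}\label{cone}

In this section we give a criterion for the conclusion of Theorem \ref{main2}, in terms of an operator in three variables. We denote by $m(s)$ the value of $\M$ on the $1\times1$ matrix $s$, that is, $\max\{\lambda s,\Lambda s\}$ for $\M^+$ and $\min\{\lambda s,\Lambda s\}$ for $\M^-$.

We fix a nonempty set $\mathcal I\subset\{1,2,3\}$, positive numbers $\nu_i$, $i\in\mathcal I$, with sum one, and a unit vector $d\in\R^3$ with $d_i>0$ for $i\in\mathcal I$. Points of $\R^3$ are written as $Y=td+z$, with $z\perp d$. We let $\omega$ be a bounded convex open subset of $d^\perp$ and define
$$
\F[w]=\M(D^2w)+\sum_{i\in\mathcal I}\frac{\nu_i}{d_i}\,m(\partial_iw).
$$
Our hypothesis is that there are $\mu\in\R$ and $0\le\xi_0<\xi_1$ with the following properties.
\begin{itemize}
\item[(H1)] There is $\phi\in C^2(\bar\omega)$, positive on $\bar\omega$, such that $w=e^{-\xi_0t}\phi(z)$ satisfies $\F[w]+\mu w\le0$.
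\item[(H2)] For each $\xi\ge\xi_1$ there are $\mu'<\mu$, a nonempty open set $\omega'\Subset\omega$ and $\psi\in C^2(\omega')\cap C(\bar\omega')$, positive in $\omega'$ and zero on $\partial\omega'$, such that $w=e^{-\xi t}\psi(z)$ satisfies $\F[w]+\mu'w\ge0$.
\end{itemize}

\begin{teo}\label{crit}
If {\rm(H1)} and {\rm(H2)} hold and $0<A<2/\xi_1$, then the conclusion of Theorem \ref{main2} holds.
\end{teo}

We begin with a Liouville property in the cylinder.

\begin{lemma}\label{liouv}
Assume {\rm(H2)} and let $\bar\mu\ge\mu$. The equation $\F[w]+\bar\mu w=0$ has no positive viscosity solution in $\R\times\omega$ with $e^{\xi_1t}w$ bounded.
\end{lemma}
\noindent{\bf Proof.}
Let $w$ be such a solution. By the Harnack inequality (see \cite{QS2}), the number
$$
\xi=\limsup_{t\to\infty}\big(-t^{-1}\log w(t,z)\big)\ge\xi_1
$$
is finite, and the values $w(t,z)$, for $z$ in a compact subset of $\omega$, are comparable uniformly in $t$. Take $\psi$ from (H2) for this $\xi$, and put $\varphi=-\xi t+\log\psi$. For $\theta,T>0$ let
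$$
\tilde\varphi=(1+\theta)\varphi+k(t),\qquad k(t)=\theta\xi t-\theta\sqrt{1+(t-T)^2}.
$$
Then $|k'|\le\theta(\xi+1)$ and $|k''|\le\theta$. Completing the square, we have
$$
D^2\tilde\varphi+D\tilde\varphi\otimes D\tilde\varphi\ge(1+\theta)(D^2\varphi+D\varphi\otimes D\varphi)+\Big(k''-\frac{k'^2}{\theta}\Big)d\otimes d .
$$
Hence the function $\Psi=e^{\tilde\varphi}=e^{-\xi t-\theta\sqrt{1+(t-T)^2}}\,\psi^{1+\theta}$ satisfies
$$
\F[\Psi]\ge-\big((1+\theta)\mu'+C\theta\big)\Psi>-\mu\Psi
$$
for a small $\theta$ independent of $T$. It follows that $\Psi/w$ has no local maximum in $(0,\infty)\times\omega'$. This quotient vanishes for $z\in\partial\omega'$, and it tends to zero as $t\to\infty$ by the definition of $\xi$. So it is bounded by its values at $t=0$, which are at most $Ce^{-\theta T}$. For fixed $z\in\omega'$ we get $w(T,z)\ge c\,e^{(\theta-\xi)T}$ for all $T$, contrary to the definition of $\xi$. $\Box$

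\medskip
Next we define the cones. For large $N$ we write $N=n_1+n_2+n_3$, with $n_i=\nu_iN+O(1)$ for $i\in\mathcal I$ and $n_i=1$ otherwise. Given $x=(x^1,x^2,x^3)$, $x^i\in\R^{n_i}$, we put $X_i=|x^i|$ for $i\in\mathcal I$ and $X_i=x^i$ otherwise. Functions of $X$ alone will be called invariant. Let
$$
D_N=\big\{x\in\R^N:\ X=e^{t/N}(d+z/N)\mbox{ for some }t<0,\ z\in\omega\big\}.
$$
For large $N$ we have $X_i>0$ on $\bar D_N\setminus\{0\}$, for all $i\in\mathcal I$.

The Hessian of an invariant function $v$ has the eigenvalues of $D^2_Xv$, together with $v_{X_i}/X_i$ repeated $n_i-1$ times. In the variables $Y=td+z$, with $\varrho=X\cdot d=e^{t/N}$, we compute
$$
D_XY=\frac N\varrho\Big(I-\frac{z\otimes d}{N}\Big),\qquad |D^2_XY|\le\frac{CN}{\varrho^2}.
$$
Consequently, if $v(x)=w(t,z)$, then
\begin{equation}\label{FN}
\frac{\varrho^2}{N^2}\M(D^2v)=\F_N[w],\qquad|\F_N[w]-\F[w]|\le\frac CN\big(|D^2w|+|Dw|\big).
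\end{equation}
Here $\F_N$ depends only on $(D^2w,Dw,z)$. It is positively homogeneous, uniformly elliptic and Lipschitz in $Dw$, with constants independent of $N$.

\begin{prop}\label{apriori}
Under the hypotheses of Theorem \ref{crit} there is $\Theta>0$ such that, for all large $N$ and $M=\Theta N^2$,
\begin{itemize}
\item[i)] the inequality $\M(D^2v)+Mv\le0$ has no positive invariant solution in $D_N$;
\item[ii)] for $0\le\sigma\le A/N$, no invariant $v\in C^2(D_N)\cap C(\bar D_N)$ satisfies
\begin{equation}\label{norm}
\M(D^2v)+Mv^{1+\sigma}=0,\quad v\ge0,\quad\max v=1
\end{equation}
in $D_N$ and vanishes on $\partial D_N$.
\end{itemize}
\end{prop}
\noindent{\bf Proof.}
We use two auxiliary functions. In a ball $B_\rho(Y_0)\Subset(-\infty,0)\times\omega$, the function $b=(\rho^2-|Y-Y_0|^2)^2$ satisfies $\F[b]+\mu^*b\ge c>0$ for some $\mu^*>0$, as in Corollary \ref{small}. If $n\perp d$ is a unit vector, $\gamma$ is large and then $K$ is large, the function $\phi_*=K-e^{\gamma z\cdot n}$ is positive on $\bar\omega$ and satisfies $\F[\phi_*]\le-2\mu_*\phi_*$ for some $\mu_*>0$. Since $\kappa=A\xi_1/2<1$, we can fix $\Theta>\mu^*$ such that
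$$
\Theta(\mu_*/\Theta)^\kappa>\mu^* .
$$
Part i) follows from \eqref{FN} by touching $v$ from below with a multiple of $b$.

Suppose that ii) fails along a sequence $N\to\infty$. The corresponding functions $w$ are positive in $(-\infty,0)\times\omega$, by the strong maximum principle. They vanish on the boundary and as $t\to-\infty$, and
$$
\F_N[w]+Ww=0,\qquad W=\Theta e^{2t/N}w^\sigma\le\Theta .
$$
Let $P_*$, $P_0$, $P_1$ be maximum points of $w/\phi_*$, $e^{\xi_0t}w/\phi$, $e^{\xi_1t}w/\phi$, and let $t_*$, $t_0$, $t_1$ be their first coordinates. Evaluating the equation at $P_*$ and $P_0$, and using \eqref{FN} and (H1), we get
\begin{equation}\label{touch}
\Theta e^{2t_*/N}\ge W(P_*)\ge\mu_*,\qquad W(P_0)\ge\mu-o(1).
\end{equation}

The maximality of $P_0$ and $P_1$ implies $t_1\ge t_0$ and $w(P_1)\ge c\,e^{-\xi_1(t_1-t_0)}w(P_0)$. As $\sigma\xi_1\le2\kappa/N$, we deduce
$$
W(P_1)\ge c^\sigma e^{(2/N-\sigma\xi_1)(t_1-t_0)}W(P_0)\ge\mu-o(1).
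$$
Moreover $w(P_*)\ge c$, because $\max w=1$. Since $t_1<0$, the maximality of $P_1$ gives $w(P_1)\ge c\,e^{\xi_1t_*}$. By \eqref{touch},
$$
W(P_1)\ge c^\sigma\Theta e^{2t_1/N}e^{2\kappa t_*/N}\ge c^\sigma e^{2t_1/N}\,\Theta(\mu_*/\Theta)^\kappa .
$$
Passing to a subsequence, $W(P_1)\to\bar\mu\ge\mu$. In addition, either $t_1\to-\infty$, or $t_1$ converges and $\bar\mu>\mu^*$.

Consider $w_N(t,z)=w(t+t_1,z)/w(P_1)\le Ce^{-\xi_1t}$. These functions solve uniformly elliptic equations with bounded coefficients in convex domains of $\R^3$, with zero boundary values. By the Krylov--Safonov estimates \cite[Chapter 9]{GT} they are locally equicontinuous up to the boundary. A subsequence converges to a nontrivial, hence positive, viscosity solution of
$$
\F[w_\infty]+\bar\mu w_\infty=0,\qquad w_\infty\le Ce^{-\xi_1t}.
$$
If $t_1\to-\infty$, it is defined in $\R\times\omega$, which Lemma \ref{liouv} excludes. Otherwise its domain contains $(-\infty,0)\times\omega$, and touching it from below with a multiple of $b$ gives $\bar\mu<\mu^*$, again a contradiction. $\Box$

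\medskip
\noindent{\bf Proof of Theorem \ref{crit}.}
We fix $N$ and $M$ as in Proposition \ref{apriori}. We have $\bar D_N=\{r\theta:\ |\theta|=1,\ 0\le r\le R(\theta)\}$, where $R$ is bounded, invariant and upper semicontinuous, and vanishes for the directions outside the closed cone. We choose smooth positive invariant functions $R_j$ decreasing to $R$. The domains $\Omega^j=\{r\theta:\ 0\le r<R_j(\theta)\}$ are smooth and strictly star-shaped. They contain $D_N$, and their closures decrease to $\bar D_N$.

We claim that part ii) of Proposition \ref{apriori} holds in $\Omega^j$ for large $j$. Otherwise, along a subsequence, there are invariant solutions $v_j$ of \eqref{norm} in $\Omega^j$, with exponents $\sigma_j$ and zero boundary values. Extended by zero, they satisfy $\M^+(D^2v_j)\ge-M$ in $\R^N$ in the viscosity sense. For $x_0\in\partial D_N$ let
$$
s(\rho)=\limsup_{j\to\infty}\,\sup_{B_\rho(x_0)}v_j .
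$$
The set $D_N$ has an exterior cone at $x_0$. This is clear at the origin, and at the other points it follows from the convexity of $X(D_N)$. Thus, for small $\rho$ and then large $j$, $v_j$ vanishes on a fixed fraction of $B_\rho(x_0)$. The weak Harnack inequality \cite[Theorem 4.8]{CC}, applied to $\sup_{B_{2\rho}(x_0)}v_j-v_j$, gives $s(\rho)\le\gamma s(2\rho)+C\rho^2$ with $\gamma<1$. Hence $s(\rho)\to0$ as $\rho\to0$. By this and the interior estimates, a subsequence of $v_j$ converges uniformly to a solution of \eqref{norm} in $D_N$ which vanishes on $\partial D_N$. This is impossible, and the claim follows.

Let $\Omega=\Omega^j$ with $j$ large, and let $\mathcal K$ be the cone of nonnegative invariant functions in $C(\bar\Omega)$. Denote by $Sf$ the solution of $-\M(D^2v)=f$ with zero boundary values. The map $S:\mathcal K\to\mathcal K$ is continuous and compact, and $\|Sf\|_\infty\le C\|f\|_\infty$. By the claim, the fixed point index \cite{A} of $T_\sigma v=S(Mv^{1+\sigma})$ in the unit ball of $\mathcal K$ is the same for all $\sigma\in[0,A/N]$.

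By Proposition \ref{apriori} i) and the strong maximum principle, the map $v\mapsto S(Mv+\tau)$ has no fixed point for $\tau>0$, and only the trivial one for $\tau=0$. So the common index is zero. For $\sigma>0$ we have $\|T_\sigma v\|_\infty\le CM\|v\|_\infty^{1+\sigma}$, and the index in a small ball is one. Therefore $T_\sigma$ has a fixed point $v\ne0$, and $u=M^{1/\sigma}v$ solves \eqref{E1}--\eqref{E2} with $p=1+\sigma$. $\Box$

\section{Star-shaped domains for the maximal operator}\label{max}

We now verify (H1) and (H2) for $\M=\M^+$, with $\xi_1$ arbitrarily small. The section $\omega$ will be a disc. For $s\ge0$ and functions $\psi$ on the unit disc of $\R^2$, let
$$
G_s[\psi]=e^{st}\M^+\big(D^2(e^{-st}\psi)\big).
$$
This operator is uniformly elliptic, Lipschitz, convex, positively homogeneous and rotationally invariant. For such operators there is a radial classical eigenfunction, positive in the disc and zero on its boundary, see \cite[Section 5]{EFQ2} and also \cite{QS2}. We denote it by $\psi_s(r)$, so that
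$$
G_s[\psi_s]+\mu_s\psi_s=0,\qquad\max\psi_s=1 .
$$
For the Laplacian one would have $\mu_0-\mu_s=s^2$. In the present case the inflection point of $\psi_0$ produces a much larger difference.

\begin{lemma}\label{log}
We have $\mu_0-\mu_s\ge\lambda s^2$ for all $s$, and $(\mu_0-\mu_s)/s^2\to\infty$ as $s\to0$.
\end{lemma}
\noindent{\bf Proof.}
On radial functions,
$$
G_s[\psi]=\M^+(A_s[\psi])+m(\psi'/r),\qquad
A_s[\psi]=\begin{pmatrix}s^2\psi&-s\psi'\\-s\psi'&\psi''\end{pmatrix}.
$$
Write $\phi=\psi_0$. Since $\mu_0>0$, we have $\lambda\Delta\phi\le\M^+(D^2\phi)<0$, so $\phi'<0$ in $(0,1]$ and
$$
m(\phi'')=-\lambda\phi'/r-\mu_0\phi .
$$
Thus $\phi''$ is locally Lipschitz in $(0,1]$, with $\phi''(0)<0<\phi''(1)$. Let $r_0\in(0,1)$ be a zero of $\phi''$.

Every symmetric $2\times2$ matrix $X$ satisfies
$$
\M^+(X)\ge\frac{\Lambda+\lambda}2\tr X+\frac{\Lambda-\lambda}2\sqrt{(X_{11}-X_{22})^2+4X_{12}^2}.
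$$
By the triangle inequality, the function $f_s=G_s[\phi]+\mu_0\phi=\M^+(A_s[\phi])-m(\phi'')$ then satisfies
$$
f_s\ge\lambda s^2\phi+\frac{\Lambda-\lambda}2\Big(\sqrt{\phi''^2+4s^2\phi'^2}-|\phi''|\Big).
$$
In a fixed neighborhood of $r_0$ we have $|\phi''|\le C|r-r_0|$ and $|\phi'|\ge c$, and therefore
\begin{equation}\label{gain}
f_s\ge\frac{c\,s^2}{|r-r_0|+s}.
\end{equation}

Choose a measurable matrix $a(r)$, with $\lambda I\le a\le\Lambda I$, attaining $\M^+(A_s[\phi])$. Put $L\psi=\tr(aA_s[\psi])+\lambda\psi'/r$. Then $L\phi=f_s-\mu_0\phi$ and $L\psi_s\le-\mu_s\psi_s$. With
$$
E(r)=\exp\int_1^r\frac{\lambda/\rho-2sa_{12}(\rho)}{a_{22}(\rho)}\,d\rho
$$
we have $\big(E(\phi\psi_s'-\psi_s\phi')\big)'=\frac E{a_{22}}(\phi L\psi_s-\psi_sL\phi)$. Integration over $(0,1)$ gives
\begin{equation}\label{wron}
(\mu_0-\mu_s)\int_0^1\frac E{a_{22}}\,\phi\,\psi_s\,dr\ge\int_0^1\frac E{a_{22}}\,f_s\,\psi_s\,dr .
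\end{equation}
This proves the first assertion.

At a maximum point of $\psi_s$ we find $\mu_s\ge-\Lambda s^2$, so $\mu_s$ is bounded for $s\le1$. The boundary H\"older estimate and the Harnack inequality then give $\psi_s\ge c$ near $r_0$, uniformly for $s\le1$. For these $s$ we also have $E\le C$ in $(0,1)$ and $E\ge c$ near $r_0$. From \eqref{gain} and \eqref{wron} we conclude that $\mu_0-\mu_s\ge c\,s^2\log(1/s)$ for small $s$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main2} for $\M^+$.}
We take $\mathcal I=\{1\}$ and $d=(1,0,0)$, so that $\F[w]=\M^+(D^2w)+m(w_t)$. Let $\xi_0=0$ and $0<\xi_1<\min\{2,2/A\}$. By Lemma \ref{log} there is $h>0$ such that $\mu_0-\mu_s\ge2\lambda s^2/\xi_1$ for $s\le2h$.

For $\xi\ge\xi_1$ the function $w=e^{-\xi t}\psi_{h\xi}(|z|/h)$ solves $\F[w]+\mu'w=0$ for $|z|<h$, with
$$
\mu'=\frac{\mu_{h\xi}}{h^2}+\lambda\xi\le\frac{\mu_0}{h^2}-\lambda\xi_1 .
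$$
The inequality comes from the choice of $h$ if $\xi\le2$, and from the first part of Lemma \ref{log} if $\xi>2$. We now choose $h<h_1<h_2$ such that $\mu=\mu_0/h_2^2$ exceeds the right hand side. Then (H1) and (H2) hold with $\omega=B_{h_1}$, $\omega'=B_h$ and $\phi=\psi_0(|z|/h_2)$, and Theorem \ref{crit} applies. $\Box$

\section{Star-shaped domains for the minimal operator}\label{min}

For $\M=\M^-$ we use another mechanism. We tilt the axis $d$, so that the argument of $m$ takes both signs across the section and the coefficient $\Lambda$ of the radial case is replaced by $(\lambda+\Lambda)/2$. We start with the ordinary differential equation which describes this effect.

Fix $b\in(0,1)$ and define
$$
H_\eta(P)=\lambda P^2+\lambda\eta^2+b\,m(P-\eta),\qquad\eta_0=\frac{b(\lambda+\Lambda)}{4\lambda}.
$$
If $H_\eta+\kappa>0$ on $\R$, separation of variables shows that
\begin{equation}\label{ode}
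\Lambda f''+H_\eta(f')+\kappa=0
\end{equation}
has a concave $C^2$ solution on the interval centered at zero of length
$$
\ell(\eta,\kappa)=\int_\R\frac{\Lambda\,dP}{H_\eta(P)+\kappa},
$$
and that this solution tends to $-\infty$ at both ends.

\begin{lemma}\label{length}
For every $\eta_1>\eta_0$ there are $\ve,\kappa>0$ such that, with $\kappa_\eta=\kappa-\ve(1+\eta^2)$, we have $H_\eta+\kappa_\eta>0$ for all $\eta\ge0$ and
$$
\sup_{\eta\ge\eta_1}\ell(\eta,\kappa_\eta)<\ell(\eta_0,\kappa).
$$
\end{lemma}
\noindent{\bf Proof.}
We take $\ve\le\lambda/2$. Since $H_\eta\ge\frac\lambda2(P^2+\eta^2)-\Lambda^2/\lambda$, positivity holds for large $\kappa$. Let $K_\eta=H_\eta-H_{\eta_0}-\ve(1+\eta^2)$. There is $\eta_2>\eta_1$, independent of $\ve$, such that $K_\eta\ge1$ for $\eta\ge\eta_2$. For these values $\ell(\eta,\kappa_\eta)\le\ell(\eta_0,\kappa+1)$.

For $\eta\in[\eta_1,\eta_2]$ the functions $K_\eta$ are uniformly bounded, and they are constant on $P\le0$ and on $P\ge\eta_2$. The mean of the two constants is
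$$
\lambda(\eta^2-\eta_0^2)-\frac{b(\lambda+\Lambda)}2(\eta-\eta_0)-\ve(1+\eta^2)=\lambda(\eta-\eta_0)^2-\ve(1+\eta^2).
$$
Substituting $P=\sqrt\kappa\,Q$ and using dominated convergence, we see that
$$
\kappa^{3/2}\big(\ell(\eta_0,\kappa)-\ell(\eta,\kappa_\eta)\big)\to\big(\lambda(\eta-\eta_0)^2-\ve(1+\eta^2)\big)\int_\R\frac{\Lambda\,dQ}{(1+\lambda Q^2)^2}
$$
as $\kappa\to\infty$, uniformly on $[\eta_1,\eta_2]$. It suffices to take $\ve$ small and then $\kappa$ large. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main2} for $\M^-$.}
Since $(\lambda+\Lambda)/(4\lambda)<2/A$, we can choose $b$ close to one and $\eta_1>\eta_0$ such that
\begin{equation}\label{choice}
\frac{\Lambda(1-b)}{2\lambda}+\eta_1<\frac2A .
\end{equation}
We take $\ve$, $\kappa$ from Lemma \ref{length} and a number $2h$ strictly between the two sides of its inequality. Let $f_0$ be the solution of \eqref{ode} for $(\eta_0,\kappa)$, and $f_\eta$ the one for $(\eta,\kappa_\eta)$, $\eta\ge\eta_1$.

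For a small $\delta>0$ we set $\mathcal I=\{1,3\}$ and
$$
d=\Big(\frac{\cos\delta}{\sqrt2},\frac{\cos\delta}{\sqrt2},\sin\delta\Big),\quad\nu_1=b\cos\delta,\quad\nu_3=1-\nu_1,\quad q=\frac{\Lambda\nu_3}{2\lambda\sin\delta}.
$$
Notice that $q\to\infty$ as $\delta\to0$. In the orthonormal coordinates $\tau=(Y_1+Y_2)/\sqrt2$, $y=(Y_1-Y_2)/\sqrt2$ and $Y_3$, we have
\begin{equation}\label{Flog}
e^{-\varphi}\F[e^\varphi]=\M^-(D^2\varphi+D\varphi\otimes D\varphi)+b\,m(\varphi_\tau+\varphi_y)+\frac{2\lambda q}\Lambda\,m(\varphi_{Y_3}).
\end{equation}
The functions $y$ and $\zeta=Y_3\cos\delta-\tau\sin\delta$ are orthonormal coordinates in $d^\perp$, and we take $\omega=\{|y|<h,\ |\zeta|<\pi/\delta\}$. The function $qY_3+\eta\tau$ differs from $\xi(\eta)t$ by a multiple of $\zeta$, where $\xi(\eta)=q\sin\delta+\eta\cos\delta$. We put $\xi_0=\xi(\eta_0)$, $\xi_1=\xi(\eta_1)$ and $\mu=\lambda q^2+\kappa-\ve/4$. By \eqref{choice}, $A<2/\xi_1$ for small $\delta$. The constants $C$ below do not depend on $\delta$ or $\eta$.

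To check (H1), let $\varphi=-qY_3-\eta_0\tau+f_0(y)$. We bound $\M^-$ from above by means of the matrix $\Lambda I-(\Lambda-\lambda)n\otimes n$, with $n=D\varphi/|D\varphi|$. For $|y|\le h$ and small $\delta$ we obtain
\begin{align*}
e^{-\varphi}\F[e^\varphi]&\le-\lambda q^2+\Lambda f_0''+H_{\eta_0}(f_0')+\Lambda\frac{|f_0''|f_0'^2}{q^2}\\
&\le-\lambda q^2-\kappa+\frac C{q^2}\le-\mu .
\end{align*}

To check (H2), let $\eta\ge\eta_1$ and
$$
\varphi=-qY_3-\eta\tau+f_\eta(y)+\chi(\zeta),\qquad\chi(\zeta)=\frac{4\Lambda}\lambda\log\cos(\delta\zeta),
$$
on $\omega'=\{2|y|<\ell(\eta,\kappa_\eta),\ 2|\zeta|<\pi/\delta\}\Subset\omega$. Then $e^\varphi$ vanishes for $z\in\partial\omega'$. Since $\varphi$ is concave, the first term on the right of \eqref{Flog} is at least $\Lambda\Delta\varphi+\lambda|D\varphi|^2$, which equals
$$
\Lambda(f_\eta''+\chi'')+\lambda(q^2+\eta^2+f_\eta'^2+\chi'^2)+2\lambda\chi'(\eta\sin\delta-q\cos\delta).
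$$
The second term is at least $b\,m(f_\eta'-\eta)-\Lambda\delta|\chi'|$. By the inequalities $m(s)\ge\Lambda(s-s^+)$ and $q(s-q)^+\le s^2/4$, the third one is at least
$$
-2\lambda q^2+2\lambda q\chi'\cos\delta-\frac\lambda2\chi'^2 .
$$
We add these bounds and use $\Lambda\chi''+\frac\lambda4\chi'^2=-4\Lambda^2\delta^2/\lambda$, to get
\begin{align*}
e^{-\varphi}\F[e^\varphi]&\ge-\lambda q^2-\kappa_\eta+\Lambda\chi''+\frac\lambda2\chi'^2-\delta(2\lambda\eta+\Lambda)|\chi'|\\
&\ge-\lambda q^2-\kappa+(\ve-C\delta^2)(1+\eta^2).
\end{align*}
For small $\delta$ this is (H2), with $\mu'=\lambda q^2+\kappa-\ve/2$. Theorem \ref{crit} completes the proof. $\Box$

\medskip
The bounds \eqref{FQ} are not precise enough to compare this range of exponents with $p^*_-$, so we finish by computing the behavior of the latter.

\begin{lemma}\label{radial}
We have $N(p^*_--1)\to4\lambda/\Lambda$ as $N\to\infty$.
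\end{lemma}
\noindent{\bf Proof.}
The lower bound follows from \eqref{FQ}. For the upper bound, let $p=1+A/N$ with $A>4\lambda/\Lambda$. We show that, for large $N$, there is no radial solution $u$ in a ball.

Such a solution is decreasing. The functions $P=-ru'/u\ge0$ and $Q=r^2u^{p-1}$ vanish at $r=0$, and $P$ is unbounded. If a dot denotes $r\,d/dr$, then
$$
\dot Q=(p-1)(\alpha-P)Q,\qquad m(P+P^2-\dot P)=\Lambda(N-1)P-Q,
$$
where $\alpha=2N/A$. The second equation can be written as
$$
a\dot P=Q-E(P),\qquad E(P)=\Lambda(N-1)P-\lambda(P+P^2),
$$
with $a=a(r)\in[\lambda,\Lambda]$. Fix $\gamma$ with $2/A<\gamma<\Lambda/(2\lambda)$. On $[0,\gamma N]$ we have $E'\ge cN$ and $E\le CN^2$. Hence $D=\frac12(E(\gamma N)-E(\alpha))$ lies between $cN^2$ and $CN^2$.

Let $r_1$ be the first radius at which $P=\gamma N$. At any $r\le r_1$ with $Q-E(P)=D$, we would have
$$
\dot Q-E'(P)\dot P\le2Q-E'(P)D/\Lambda\le CN^2-cN^3<0 .
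$$
So $Q<E(P)+D$ on $[0,r_1]$. As $Q$ increases only where $P<\alpha$, it follows that $Q\le E(\alpha)+D<E(\gamma N)$ on this interval. Then $\dot P(r_1)<0$, contrary to the definition of $r_1$. $\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
By \eqref{FQ} the sequence $N(p^*_+-1)$ is bounded, while $N(\bar p_+-1)\to\infty$ by Theorem \ref{main2}. The same theorem gives $\liminf N(\bar p_--1)\ge8\lambda/(\lambda+\Lambda)$, and we conclude by Lemma \ref{radial}. $\Box$

\begin{thebibliography}{99}
\bibitem{A} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976), 620--709.
\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc., Providence, 1995.
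\bibitem{CL} A. Cutr\`\i\ and F. Leoni, On the Liouville property for fully nonlinear equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 219--245.
\bibitem{DLS} F. Da Lio and B. Sirakov, Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations, J. Eur. Math. Soc. 9 (2007), 317--330.
\bibitem{EFQ1} M. J. Esteban, P. Felmer and A. Quaas, Large critical exponents for some second order uniformly elliptic operators, Comm. Partial Differential Equations 32 (2007), 543--556.
\bibitem{EFQ2} M. J. Esteban, P. Felmer and A. Quaas, Eigenvalues for radially symmetric fully nonlinear operators, Comm. Partial Differential Equations 35 (2010), 1716--1737.
\bibitem{FQ} P. Felmer and A. Quaas, On critical exponents for the Pucci's extremal operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 843--865.
\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations, J. Math. Pures Appl. 61 (1982), 41--63.
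\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.
\bibitem{GLP} G. Galise, F. Leoni and F. Pacella, Existence results for fully nonlinear equations in radial domains, Comm. Partial Differential Equations 42 (2017), 757--779.
\bibitem{GS} B. Gidas and J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, Comm. Partial Differential Equations 6 (1981), 883--901.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.
\bibitem{MNP} L. Maia, G. Nornberg and F. Pacella, A dynamical system approach to a class of radial weighted fully nonlinear equations, Comm. Partial Differential Equations 46 (2021), 573--610.
\bibitem{P} S. I. Pohozaev, Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$, Soviet Math. Dokl. 6 (1965), 1408--1411.
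\bibitem{QS1} A. Quaas and B. Sirakov, Existence results for nonproper elliptic equations involving the Pucci operator, Comm. Partial Differential Equations 31 (2006), 987--1003.
\bibitem{QS2} A. Quaas and B. Sirakov, Principal eigenvalues and the Dirichlet problem for fully nonlinear elliptic operators, Adv. Math. 218 (2008), 105--135.
\bibitem{S} M. V. Safonov, Classical solution of second-order nonlinear elliptic equations, Math. USSR-Izv. 33 (1989), 597--612.
\end{thebibliography}

\end{document}
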